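\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\ee{\varepsilon}
\def\esp{{\mathbb{E}}}
\def\pb{{\mathbb{P}}}
\def\qb{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\k{{\cal K}}
\def\Un{{\bf 1}}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Beyond the small ball constant in $p$-variation\\[2mm] for stable processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $Z$ be a real strictly $\alpha$-stable process with non-monotone paths, $p>1\vee\alpha$ and $\gamma=p\alpha/(p-\alpha)$. T.~Simon proved that the $p$-variation of $Z$ satisfies $\log\pb[\|Z\|_p\le\ee]\sim-\k\ee^{-\gamma}$ for some $\k\in(0,\infty)$. We compare the probability itself with $\ee^{\gamma/2}\exp(-\k\ee^{-\gamma})$. The ratio is always bounded from below, and its logarithm is $O(\ee^{-\gamma/p}\log(1/\ee))$. In the symmetric case, which includes Brownian motion, the ratio grows at most polynomially, and it is bounded if $p<2$. If $p>2$, it is never bounded. We also disprove the conjectured formula for $\k$ in its whole range, and show that a drift does not change $\k$ when $\alpha>1$.
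\end{abstract}

\noindent{\bf Keywords:} Log-concavity - $p$-variation - Small ball probabilities - Stable processes - Subadditivity.

\smallskip
\noindent{\bf MSC 2020:} 60F99, 60G17, 60G52

\section{Introduction}

Let $Z$ be a real strictly stable process of index $\alpha\in(0,2]$, and let $\|Z\|_p$ be its strong $p$-variation on $[0,1]$, which is finite for $p>\alpha$ \cite{Bre}. If $p\le1$, or if $Z$ is monotone, then $\|Z\|_p$ is a power of a positive stable variable \cite{Gr,Si}, and its lower tail is classical. In all other cases, Theorem 3 of Simon \cite{Si} states that
\begin{equation}\label{simon}
\lim_{\ee\downarrow0}\ee^{\gamma}\log\pb[\|Z\|_p\le\ee]=-\k\in(-\infty,0),\qquad\gamma=\frac{p\alpha}{p-\alpha}.
\end{equation}
The limit comes from a subadditivity argument of Lifshits and Simon \cite{LiSi}, which gives no rate. Related work includes the Brownian estimates of Baldi and Roynette \cite{BR} and Stolz \cite{St}, the positivity results in $p$-variation of \cite{Si2}, and the uniform-norm rates of Aurzada and Dereich \cite{AD} for general L\'evy processes. To our knowledge, no estimate finer than (\ref{simon}) was available for the $p$-variation, even for Brownian motion.

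The purpose of this paper is to estimate the probability rather than its logarithm. If $X$ is positive $(\alpha/p)$-stable, then $\pb[X\le\ee^p]\sim C\ee^{\gamma/2}\exp(-C'\ee^{-\gamma})$, see \cite{Zo}. The variable $\|Z\|_p^p$ is not stable (Theorem 2 in \cite{Si}), but one may ask whether its lower tail still has this order. We show that the corresponding lower bound always holds. In the symmetric case, the upper bound holds for $p<2$, fails for $p>2$, and holds up to a power of $\ee$ for every $p$. Without symmetry, we obtain a remainder in (\ref{simon}) whose exponent is $p$ times smaller than that of the main term.

The $p$-variation of two concatenated paths exceeds the sum of their $p$-variations, and the upper bounds consist in controlling this excess. In general we do so by a surgery on the paths. In the symmetric case we use Gaussian subordination, as in \cite{Si}, together with log-concavity. The failure for $p>2$ comes from an ergodic argument. A bounded excess would force nearly diffusive fluctuations, whereas the $p$-variation only allows fluctuations of order $t^{1/p}$ in time $t$.

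\section{Preliminaries and statement of the results}

\subsection{Notation and results}

Throughout, $Z$ is c\`ad-l\`ag and strictly $\alpha$-stable, neither $Z$ nor $-Z$ is a subordinator, and $p>1\vee\alpha$. In particular $Z_1$ takes both signs. When $\alpha<2$, the L\'evy measure $\nu$ has density $c_\pm|z|^{-1-\alpha}$ on $\R_\pm$. For a path $f$ we set
$$V(f;[s,t])=\sup_{s\le t_0<\dots<t_k\le t}\ \sum_{j=1}^k|f(t_j)-f(t_{j-1})|^p,$$
and we write $V[s,t]=V(Z;[s,t])$ and $V_t=V[0,t]$, so that $\|Z\|_p^p=V_1$. With $q=p/\alpha>1$,
\begin{equation}\label{super}
V[r,t]\ge V[r,s]+V[s,t]\quad(r\le s\le t),\qquad V_t\stackrel{d}{=}t^qV_1 .
\end{equation}
Positive constants $c,C$ may change from line to line. They depend only on $p$, the law of $Z$ and parameters fixed beforehand. With $\k$ as in (\ref{simon}), we study
$$\Theta(\ee)=\ee^{-\gamma/2}\exp(\k\ee^{-\gamma})\,\pb[\|Z\|_p\le\ee],\qquad 0<\ee\le1/2.$$

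\begin{theorem}\label{t1}
One has $c\le\Theta(\ee)\le\exp\big(C\ee^{-\gamma/p}\log(1/\ee)\big)$.
\end{theorem}

\begin{theorem}\label{t2}
Suppose that $Z$ is symmetric. Then $\Theta(\ee)\le\ee^{-C}$, so that
$$\log\pb[\|Z\|_p\le\ee]=-\k\ee^{-\gamma}+O(\log(1/\ee)).$$
If moreover $p<2$, then
$$c\,\ee^{\gamma/2}e^{-\k\ee^{-\gamma}}\le\pb[\|Z\|_p\le\ee]\le C\,\ee^{\gamma/2}e^{-\k\ee^{-\gamma}}.$$
\end{theorem}

\begin{theorem}\label{t3}
If $p>2$, then $\limsup_{\ee\downarrow0}\Theta(\ee)=+\infty$, whether or not $Z$ is symmetric.
\end{theorem}

The results on the value of $\k$ and on drifts are in Section 6.

\subsection{The Laplace transform}

Set $\rho=(\k/(q-1))^{(q-1)/q}$, $\Lambda=q\rho$, and
$$F(y)=\pb[\k\|Z\|_p^{-\gamma}\ge y],\qquad R(y)=e^yF(y),\qquad H(t,v)=\k\,(t^q/v)^{1/(q-1)}.$$
Then (\ref{simon}) reads $\log R(y)=o(y)$, and $\Theta(\ee)=(y/\k)^{1/2}R(y)$ for $y=\k\ee^{-\gamma}$. By scaling,
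$$\pb[V_t\le v]=F(H(t,v)),\qquad H(t,v)=\Lambda t-v+tI(v/t),$$
where $I(r)=\k r^{-1/(q-1)}+r-\Lambda$ satisfies $I''>0$ and $I(\rho)=I'(\rho)=0$. Introduce
$$u(t)=\esp[e^{-V_t}],\qquad G(t)=\Lambda t+\log u(t).$$
By Fubini's theorem,
\begin{equation}\label{lap}
e^{G(t)}=\int_0^\infty R(H(t,v))\,e^{-tI(v/t)}\,dv,
\end{equation}
and Laplace's method gives $G(t)=o(t)$. By (\ref{super}), $G$ is subadditive, so $0\le G(t)\le\Lambda t$. Markov's inequality at $v=\rho t$ gives
\begin{equation}\label{markov}
R((\Lambda-\rho)t)\le e^{G(t)}.
\end{equation}
Hence the upper bounds on $\Theta$ will follow from upper bounds on $G$. We set
$$\omega(b)=\sup\{G(r)+G(T-s)-G(T):\ 0\le r\le s\le b,\ T\ge s\}.$$

\begin{lemma}\label{reg}
As $b\to\infty$, $\omega(b)=o(b)$. If $G(t)=O(\log t)$, then $\omega(b)=O(\log b)$.
\end{lemma}

\pf The function $\varphi(\lambda)=-\log\esp[e^{-\lambda V_1}]$ is increasing and concave, with $\varphi(0)=0$, and $G(t)=\Lambda t-\varphi(t^q)$. Thus $0\le\varphi'(t^q)\le\varphi(t^q)/t^q\le\Lambda t^{1-q}$, which gives $|G'|\le q\Lambda$ and $G''(t)\ge-C/t$. By Taylor's formula at $t\pm h$,
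$$|G'(t)|\le h^{-1}\sup_{[0,2t]}G+Ch/t,\qquad 0<h\le t/2.$$
Taking $h$ to be a small multiple of $t$ shows that $G'(t)\to0$, whence the first claim. If $G(t)=O(\log t)$, the choice $h=\sqrt t$ gives $G'(t)=O(t^{-1/2}\log t)$. For $s\le b$, the difference $G(T-s)-G(T)$ is then $O(1)$ if $T>b^3$, and $O(\log b)$ otherwise.\fin

Let $\qb_T=u(T)^{-1}e^{-V_T}\pb$. If $r\le s\le T$ and the event $A$ depends only on the increments over $[r,s]$, then (\ref{super}) yields
\begin{equation}\label{loc}
\qb_T[A]\le e^{\Lambda(s-r)+\omega(s)}\,\esp[e^{-V[r,s]};A].
\end{equation}
Fix $r_0>0$ with $H(1,r_0)>\Lambda+2$. For $z\ge0$ and $C\le b\le T$, we deduce that
\begin{equation}\label{tails}
\qb_T\big[V[r,s]\ge\Lambda(s-r)+\omega(s)+z\big]\le e^{-z},\qquad\qb_T[V_b\le r_0b]\le e^{-b}.
\end{equation}

\section{Proof of Theorem \ref{t1}}

\subsection{The lower bound}

\begin{lemma}\label{decay}
For all large $y$ and all $z\ge0$, $F(y+z)\le2e^{-cz}F(y)$.
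\end{lemma}

\pf Let $h\in(0,1)$, $r=(1-h)^{-q/(q-1)}$ and $y=H(1,v)$. Since $1-2qh\le(1-h)^{2q}$, (\ref{super}) gives
\begin{align*}
F(y)&\le\pb[V_{1-h}\le v]\,\pb[V_h\le2qhv]+\pb[V_{1-h}\le(1-h)^{2q}v]\\
&=F(y/r)F(c_1hy)+F(yr),
\end{align*}
where $c_1=(2q)^{-1/(q-1)}$. Fix $z_0$ with $F(c_1z_0)\le1/4$. Given $y>2z_0$, take $h=z_0/y$ and $a_k=F(yr^k)$. Then $a_k\le a_{k-1}/4+a_{k+1}$ for $k\ge1$. If $a_1>a_0/2$, induction gives $a_{k+1}>a_k/2$ for all $k$, which contradicts $\log a_k\sim-yr^k$. Hence $F(yr)\le F(y)/2$. Since $yr\le y+C$, the lemma follows by iteration.\fin

\begin{prop}\label{taub}
One has $\inf\Theta>0$. Moreover, $\Theta$ is bounded if and only if $G$ is bounded.
\end{prop}

\pf For $n\ge1$ let $Y_n=\Lambda n-V_n$, and set
$$N(y)=\sum_n\pb[Y_n\ge y],\qquad\pi(y)=\pb[Y_n\ge y\mbox{ for some }n].$$
For $y>0$ we have $N(y)=\sum_{n>y/\Lambda}F(y+yJ(n/y))$, where $J(s)=sI(\Lambda-1/s)$. With $s_0=1/(\Lambda-\rho)$, this function satisfies $J(s)\ge c\min(|s-s_0|,|s-s_0|^2)$ everywhere, and $J(s)\le C|s-s_0|^2$ near $s_0$. By Lemma \ref{decay}, for large $y$,
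$$c\sqrt y\,F(y+1)\le N(y)\le C\sqrt y\,F(y).$$
At the first $n$ such that $Y_n\ge y>0$, one has $Y_n<y+\Lambda$. By (\ref{super}), the later increments $Y_{n+k}-Y_n$ are bounded above by an independent copy of $(Y_k)$. Therefore, for $y,z>0$,
$$\pi(y)\le N(y)\le(1+N(-\Lambda))\pi(y),\qquad\pi(y+z+\Lambda)\le\pi(y)\pi(z).$$
Here $N(-\Lambda)<\infty$, because its terms decay exponentially. The function $m(y)=e^{y+\Lambda}\pi(y)$ thus satisfies
\begin{equation}\label{m}
m(y+z+\Lambda)\le m(y)m(z),\qquad c\sqrt y\,R(y+1)\le m(y)\le C\sqrt y\,R(y),
\end{equation}
the last two inequalities for large $y$. In particular $\log m(y)=o(y)$. Since $m(y)^n\ge m(n(y+\Lambda)-\Lambda)$, letting $n\to\infty$ gives $m\ge1$. Hence $\inf\Theta>0$.

Suppose that $G$ is bounded. Take $t=y/(\Lambda-\rho)$ in (\ref{lap}), and keep only the range $|v-\rho t|\le C\sqrt t$, where $tI(v/t)$ is bounded and $\partial_vH\to-1$. We get $\int_{|w-y|\le\sqrt y}R(w)\,dw\le C$. By (\ref{m}) and the Cauchy--Schwarz inequality,
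$$2\sqrt y\;m(2y+\Lambda)^{1/2}\le\int_{|w-y|\le\sqrt y}\big(m(w)\,m(2y-w)\big)^{1/2}dw\le C\sqrt y.$$
So $m$ is bounded at infinity, and $\Theta$ is bounded.

Conversely, suppose that $R(y)=O(y^{-1/2})$. The range $v\le2\Lambda t$ contributes $O(t^{-1/2})\int e^{-tI(v/t)}dv=O(1)$ to (\ref{lap}). On the remaining range the integrand is at most $e^{\Lambda t-v}$. Hence $G$ is bounded.\fin

\subsection{Two lemmas}

The aim of this paragraph is to raise the minimum of a path by a fixed amount, at a polynomial cost in probability and a bounded cost in $V$.

\begin{lemma}\label{piece}
Let $\tau=\inf\{t:Z_t\ge1\}$. There is $C_0$ such that for every $\eta\in(0,1/2]$,
$$\pb\big[\tau<\infty,\ V_\tau\le C_0^p,\ \inf_{[0,\tau]}Z\ge-\eta\big]\ge\eta^C.$$
\end{lemma}

\pf Choose $L\ge1$ such that $\{Z_1\ge1/L,\ \|Z\|_p\le L\}$ has positive probability. Let $x_j=(\eta/L)(1+L^{-2})^j$ for $j\ge0$. On successive intervals of length $x_j^\alpha$, require that the increment be at least $x_j/L$ and the $p$-variation at most $Lx_j$. By scaling, each requirement has the same positive probability. The $j$-th interval starts at height at least $\sum_{i<j}x_i/L=Lx_j-\eta$, so the path stays above $-\eta$. It reaches $1$ after $O(\log(1/\eta))$ intervals, and the sum of the corresponding $Lx_j$ is bounded.\fin

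We call a path $g$ on $[0,\tau]$ with these properties an {\em $\eta$-ascent}. It satisfies $-\eta\le g\le g(\tau)$ and $1\le g(\tau)\le C_0$. Set
$$\Pi(t,v,x)=\pb\big[V_t\le v,\ \inf_{[0,t]}Z\ge-x\big].$$

\begin{lemma}\label{lift}
For every $\theta\in(0,1)$ there is $C$ such that
$$\Pi(t,v,x)\le v^C\,\Pi(t,v+C,x-1/2)$$
whenever $t>0$, $v\ge C$ and $x\ge\theta v^{1/p}$.
\end{lemma}

\pf With $p'=p/(p-1)$, put
$$\lambda=\theta/2,\quad c_\lambda=1-(\lambda^{p'}+(1-\lambda)^{p'})^{1/p'}>0,\quad C_1=C_0+1,\quad M=C_1+(C_1+5)/c_\lambda.$$
Consider a path with $V_t\le v$ and $-x\le\inf_{[0,t]}Z<-x+1/2$. We shall repeatedly use $|Z_s-Z_r|^p\le V_s-V_r$ for $r\le s$.

Let $\tau_0=0$ and $\tau_{k+1}=\inf\{s>\tau_k:|Z_s-Z_{\tau_k}|\ge1\}$. Let $k^*$ be the first index with $Z_{\tau_k}<-x+5$. Then $\tau_{k^*}\le t$, $k^*\le v$, and $Z>-x+4$ on $[0,\tau_{k^*})$. Call $k$ a {\em jump index} if $\Delta Z_{\tau_k}\le-3$. Call $[r,s]\subset[0,t]$ {\em tight} if
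$$Z_s-Z_r+C_1>(V_s-V_r+M^p)^{1/p}.$$
A tight interval {\em blocks} $k$ if $r\le\tau_k\le s$, where we require $r<\tau_k$ when $k$ is a jump index.

\smallskip
{\em Step 1: some $k\le k^*$ is not blocked.} Otherwise, choose a minimal family of tight intervals $[r_j,s_j]$, $1\le j\le n$, blocking $0,\dots,k^*$. Each of them blocks a set of consecutive indices, and we order them accordingly. Then $r_1=0$ and $\tau_{k^*}\in[r_n,s_n]$. By minimality, each interval blocks an index that no other one blocks. It follows that $(r_j)$ and $(s_j)$ are non-decreasing and that $s_{j-1}<r_{j+1}$. Put
$$\ell_j^p=V_{s_j}-V_{r_j},\qquad d_j^p=(V_{s_j}-V_{r_{j+1}})^+,\qquad d_0=0.$$
Then $d_{j-1}^p+d_j^p\le\ell_j^p$ for $1\le j<n$. Tightness gives $Z_{s_j}-Z_{r_j}\ge\ell_j-C_1$ and $\ell_j\ge M-C_1$.

If $r_{j+1}\le s_j$, then $Z_{r_{j+1}}\ge Z_{s_j}-d_j$. If not, let $k$ be the last index blocked by $[r_j,s_j]$. Then $\tau_k\le s_j<r_{j+1}\le\tau_{k+1}$, the last inequality being strict if $k+1$ is a jump index. Hence $Z_{r_{j+1}}\ge Z_{s_j}-5$. Summing over $j$,
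$$Z_{r_n}\ge\sum_{j<n}(\ell_j-d_j-C_1-5).$$
By H\"older's inequality, $\lambda d_{j-1}+(1-\lambda)d_j\le(1-c_\lambda)\ell_j$. Thus $\sum_{j<n}d_j\le(1-c_\lambda)\sum_{j<n}\ell_j+\lambda d_{n-1}$, and the choice of $M$ gives $Z_{r_n}\ge-\lambda v^{1/p}$. Finally,
$$-x+5>Z_{\tau_{k^*}}\ge Z_{s_n}-\ell_n\ge Z_{r_n}-C_1\ge-\lambda v^{1/p}-C_1,$$
which is impossible for large $v$.

\smallskip
{\em Step 2: the surgery.} Let $k\le k^*$ be unblocked. If $k$ is a jump index, add $1$ to the path from time $\tau_k$ on. Otherwise, insert any $(1/v)$-ascent at time $\tau_k$, and continue with the remaining increments of $Z$. The new path stays above $-x+1/2$: the part after the surgery is raised by at least $1$, and $Z_{\tau_k}\ge-x+1$ in the second case.

In any partition, at most two increments straddle the modified jump or an endpoint of the ascent. Such an increment corresponds to an interval $[r,s]$ of the old path, the points of the ascent being identified with $\tau_k$. This interval is not tight, since $k$ is unblocked. If the new increment is positive, it is at most $Z_s-Z_r+C_1$, so its $p$-th power is at most $V_s-V_r+M^p$. If it is negative, its modulus is at most $|Z_s-Z_r|+1/v$, so its $p$-th power is at most $V_s-V_r+C$. The increments inside the ascent contribute at most $C_0^p$. Therefore the new path, restricted to $[0,t]$, belongs to
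$$A=\{V_t\le v+C,\ \inf_{[0,t]}Z\ge-x+1/2\}.$$

\smallskip
{\em Step 3: the cost.} Let $B$ be the set of the above paths having an unblocked jump index $k\le k^*$. We use Mecke's formula twice, and the fact that the density of $\nu$ increases on $(-\infty,0)$:
\begin{align*}
\pb[B]&\le\int_0^t\!\!\int_{z\le-3}\pb\big[Z+(z+1)\Un_{[s,\infty)}\in A\big]\,\nu(dz)\,ds\\
&\le\esp\big[\sharp\{s\le t:\Delta Z_s\le-2\};A\big]\le(v+C)\,\pb[A].
\end{align*}
For fixed $k$, let $B_k$ be the set of the above paths for which $k\le k^*$ is unblocked and is not a jump index. Insert at $\tau_k$ an independent copy of $Z$, run until its first passage above $1$. By the strong Markov property, the resulting process has the law of $Z$. Lemma \ref{piece} then gives $\pb[A]\ge v^{-C}\pb[B_k]$. We conclude with $\Pi(t,v,x)\le\pb[A]+\pb[B]+\sum_{k\le v}\pb[B_k]$.\fin

\subsection{End of the proof}

Let $\psi(t)=t^{1/p}\log(e+t)$. By (\ref{markov}), it suffices to show that $G\le C\psi$. Fix $\delta>0$ with $2\delta^{1/p}<2-2^{1/p}$, and then $\theta\in(0,1)$ with $H(\delta,6p\theta\Lambda)>2\Lambda$. Let $T$ be large.

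\smallskip
{\em Raising the minimum.} By (\ref{tails}), $\qb_T[r_0T\le V_T\le2\Lambda T]\ge1/2$. Hence some integer $v_0\in[r_0T,2\Lambda T+1]$ satisfies
$$\Pi(T,v_0,v_0^{1/p})=\pb[V_T\le v_0]\ge e^{v_0}u(T)/(CT).$$
Applying Lemma \ref{lift} at most $2v_0^{1/p}$ times, we find $v\le3\Lambda T$ such that
\begin{equation}\label{shallow}
\Pi(T,v,x)\ge e^{v-C\psi(T)}u(T),\qquad x=\theta(3\Lambda T)^{1/p}.
\end{equation}

{\em Cutting near a minimum.} Let $\beta=p^{-1}(6\Lambda T)^{1/p-1}$ and $X_s=Z_s+\beta V_s$. For integers $l\ge0$, consider the stopping times $\zeta_l=\inf\{s:X_s\le-l/T\}$. As $Z$ is right-continuous and $V$ is non-decreasing, $X_{\zeta_l}\le-l/T$ when $\zeta_l<\infty$.

On the event in (\ref{shallow}), let $l\le xT$ be the largest integer with $\zeta=\zeta_l\le T$. Then $X\ge X_\zeta-1/T$ on $[0,T]$, and $V_\zeta\le x/\beta\le6p\theta\Lambda T$. By the choice of $\theta$, $\pb[V_{\delta T}\le6p\theta\Lambda T]\le e^{-2\Lambda T}$. This is negligible compared with (\ref{shallow}), since $u(T)\ge e^{-\Lambda T}$. We may therefore assume that $\zeta\le\delta T$. At a polynomial cost in $T$, we may also fix the values of $l$, $i=\lfloor\zeta\rfloor$ and $j=\lfloor V_\zeta\rfloor$.

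Put $t=T-i-1$ and $w=v-j$. By (\ref{super}), the path $f=Z_{\zeta+\cdot}-Z_\zeta$ belongs to
$${\cal C}(t,w)=\big\{f:\ V(f;[0,t])\le w,\ \ f(s)\ge-\beta\big(w-V(f;[s,t])\big)-1/T\ \mbox{ for all }s\le t\big\}.$$
The conditions imposed up to time $\zeta$ have probability at most $\pb[V_i\le j+1]\le e^{j+1}u(i)$. By the strong Markov property,
\begin{equation}\label{class}
\pb[Z\in{\cal C}(t,w)]\ge e^{w-C\psi(T)}u(T)/u(i).
\end{equation}
The process $-Z$ has the same function $u$. So (\ref{class}) also holds for $-Z$, with some $i'\le\delta T$, $t'=T-i'-1$ and $w'\le3\Lambda T$.

\smallskip
{\em Gluing.} The paths $f(s)=Z_{t'+s}-Z_{t'}$ and $g(r)=Z_{t'-r}-Z_{t'}$ are independent. They are distributed as $Z$ and $-Z$, up to replacing $g$ by its right-continuous version. This replacement is harmless here and in Section 4, because our conditions pass to left limits.

Suppose that $f\in{\cal C}(t,w)$ and $g\in{\cal C}(t',w')$. Given $r$ and $s$, put $w_1=w-V(f;[s,t])$ and $w_2=w'-V(g;[r,t'])$. Then
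$$-\beta w_1-1/T\le f(s)\le w_1^{1/p},\qquad-\beta w_2-1/T\le g(r)\le w_2^{1/p}.$$
The derivative of $z\mapsto z^{1/p}$ is at least $\beta$ on $(0,6\Lambda T]$. Hence $|f(s)-g(r)|\le(w_1+w_2)^{1/p}+1/T$, and $|f(s)-g(r)|^p\le w_1+w_2+C$. At most one increment of a partition straddles $t'$, so $V_{t+t'}\le w+w'+C$. Together with (\ref{class}), this proves that for every $T\ge T_0$ there are $i,i'\le\delta T$ such that
\begin{equation}\label{double}
G(2T-i-i'-2)\ge2G(T)-G(i)-G(i')-C\psi(T).
\end{equation}

Enlarging $T_0$, we have $2\psi(T)-2\psi(\delta T)-\psi(2T)\ge c\psi(T)$ for $T\ge T_0$. For $\eta>0$, let $a_\eta=\sup_{t>0}G(t)/(\eta t+\psi(t))$. Since $G(t)\le\Lambda t$, this ratio is bounded on $(0,T_0]$ uniformly in $\eta$. Since $G(t)=o(t)$, it vanishes at infinity. If $a_\eta$ exceeds the bound on $(0,T_0]$, it is therefore attained at some $T>T_0$. In (\ref{double}) at this $T$, the terms in $\eta$ cancel, and we get
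$$a_\eta\big(2\psi(T)-2\psi(\delta T)-\psi(2T)\big)\le C\psi(T).$$
Thus $a_\eta\le C$ uniformly in $\eta$. Letting $\eta\downarrow0$ completes the proof.\fin

\section{Proof of Theorem \ref{t2}}

\subsection{A doubling inequality}

Let $E_T(z)=\{|Z_b|^p\le2^{1-p}V_b+z\mbox{ for all }b\le T\}$. Suppose that the two halves of a path on $[0,2T]$, both read from time $T$, belong to $E_T(z)$. Applying $|x-y|^p\le2^{p-1}(|x|^p+|y|^p)$ to the increment which straddles $T$, we get $V_{2T}\le V[0,T]+V[T,2T]+2^pz$. Hence
$$G(2T)\ge2G(T)-\chi(T),\qquad\chi(T)=\inf_{z\ge0}\big(2^pz-2\log\qb_T[E_T(z)]\big).$$
Since $G(t)=o(t)$, iteration yields
\begin{equation}\label{series}
G(T)\le\sum_{k\ge0}2^{-k-1}\chi(2^kT).
\end{equation}
Fix $\eta,\delta$ by $4^p\Lambda\eta=2^{1-p}r_0$ and $\delta^p=2\Lambda\eta$. For a large $b_0<T$, let $b_j=b_0(1+\eta)^j$, where we only consider indices $j\ge0$ with $b_j<T$. Define
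\begin{align*}
\Omega_1&=\{V_{b_0}\le2\Lambda b_0\}\cap\bigcap_j\{V_{b_j}\ge r_0b_j,\ V[b_j,b_{j+1}\wedge T]\le\delta^pb_j\},\\
\Omega_2&=\bigcap_j\{|Z_{b_j}-Z_{b_0}|\le\delta b_j^{1/p}\}.
\end{align*}
On $\Omega_1\cap\Omega_2$, we have $|Z_b|\le(2\Lambda b_0)^{1/p}+2\delta b_j^{1/p}$ for $b\in[b_j,b_{j+1}\wedge T]$. With (\ref{tails}) and Lemma \ref{reg}, this gives
\begin{equation}\label{om}
\Omega_1\cap\Omega_2\subset E_T(2^p\Lambda b_0),\qquad\qb_T[\Omega_1^c]\le Ce^{-cb_0}.
\end{equation}

Write $Z=W\circ\sigma$, where $W$ is a Brownian motion and $\sigma$ is an independent $(\alpha/2)$-stable subordinator, linear if $\alpha=2$. Note that $V_T$ is the increasing limit of the variations $V^{(m)}$ computed on the dyadic grids of $[0,T]$. Each $V^{(m)}$ is an even convex function of finitely many values of $Z$.

\subsection{The polynomial bound}

We use a covering argument in the manner of Kuelbs and Li \cite{KL}. The vector $\xi=(b_j^{-1/p}(Z_{b_j}-Z_{b_0}))_j$ has dimension $n\le C\log T$. On $\Omega_1$, it lies in a cube $[-C,C]^n$, which is covered by $C^n$ translates of $B=[-\delta,\delta]^n$.

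Given $\sigma$, the process $Z$ is centred Gaussian. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave (see \cite{BL}), the even function $x\mapsto\esp[e^{-V^{(m)}}\Un_{\{\xi\in B+x\}}\,|\,\sigma]$ is maximal at $0$. Letting $m\to\infty$ and integrating over $\sigma$, we get $\qb_T[\xi\in B+x]\le\qb_T[\Omega_2]$ for every $x$. Consequently
$$\qb_T[\Omega_2]\ge C^{-n}\qb_T[\Omega_1]\ge T^{-C_2},$$
where $C_2$ does not depend on the large number $b_0$. Take $b_0=A\log T$, with $A$ so large that $\qb_T[\Omega_1^c]\le T^{-C_2}/2$. Then $\chi(T)=O(\log T)$ by (\ref{om}), and $G(T)=O(\log T)$ by (\ref{series}). The first assertion follows from (\ref{markov}) and the lower bound in Theorem \ref{t1}.

\subsection{The case $p<2$}

We shall prove that, for $C\le b\le T$,
\begin{equation}\label{diff}
\qb_T\big[|Z_b|>\delta b^{1/p}/2\big]\le Cb^{1-2/p}(\log b)^2.
\end{equation}
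This bound is summable along $(b_j)$. For a large constant $b_0$, it gives $\qb_T[\Omega_1\cap\Omega_2]\ge1/2$ for all $T>b_0$. Then $G$ is bounded by (\ref{series}) and (\ref{om}), and Proposition \ref{taub} finishes the proof.

Let $(U_i,s_i)$ be the times and sizes of the jumps of $\sigma$ on $[0,T]$. Given $\sigma$, we have $Z_t=\sum_{U_i\le t}\xi_i$, with independent centred Gaussian variables $\xi_i$ of variance $s_i$. Put $y=\log b$. Call $i$ {\em large} if $U_i\le b$ and $s_i\ge y^2$. Let $s_i'=y^2$ if $i$ is large, and $s_i'=s_i$ otherwise. Denote by ${\cal G}$ the $\sigma$-field generated by the point process $(U_i,s_i')$, and set
$$\Sigma=\sum_{U_i\le b}s_i',\qquad D=\{|\xi_i|\le y\mbox{ for all large }i\}.$$
By the previous paragraph and Lemma \ref{reg}, $\omega(b)=O(\log b)$. Applying (\ref{tails}) to unit intervals and using $p>1$,
$$\qb_T[D^c]\le(b+1)e^{\Lambda+\omega(b)-y^p}\le1/b.$$
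The exponential formula for Poisson processes gives $\esp[e^{\Sigma/y^2}]\le e^{Cb}$. Inequality (\ref{loc}) remains valid for events depending on $\sigma$ up to time $b$. Hence $\qb_T[\Sigma>Aby^2]\le e^{-b}$ for a suitable constant $A$.

Under $\pb$ and given ${\cal G}$, the $\xi_i$ are independent. If $i$ is large, the density of $\xi_i$ is proportional to $g(\cdot/y)$, where
$$g(x)=\int_0^1r^{(\alpha-1)/2}e^{-rx^2/2}\,dr.$$
Write $\langle\cdot\rangle$ for the average with respect to the normalized integrand. For $|x|\le1$,
$$-(\log g)''(x)=\langle r\rangle-x^2(\langle r^2\rangle-\langle r\rangle^2)\ge\langle r(1-r)\rangle\ge c.$$
Thus, given ${\cal G}$ and $D$, the density of every $\xi_i$ is the product of $\exp(-x^2/(2Cs_i'))$ and an even log-concave function.

We now use the Brascamp--Lieb inequality (Theorem 5.1 in \cite{BL}): multiplying a Gaussian density by a log-concave function, and normalizing, does not increase the variance of a linear form. Apply it to finitely many $\xi_i$, with the even weight $e^{-V^{(m)}}$ computed from the truncated series. Then let the number of terms, and afterwards $m$, tend to infinity. By Fatou's lemma and dominated convergence,
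$$\esp[Z_b^2e^{-V_T}\Un_D\,|\,{\cal G}]\le C\,\Sigma\;\esp[e^{-V_T}\Un_D\,|\,{\cal G}].$$
Chebyshev's inequality on $D\cap\{\Sigma\le Aby^2\}$ gives (\ref{diff}).\fin

\section{Proof of Theorem \ref{t3}}

By Proposition \ref{taub}, we must show that $G$ is unbounded. Assume that $G\le B$. The argument is in the spirit of the classical dichotomy between coboundaries and nearly diffusive sums for mixing sequences \cite{Bra,Sc}, but we do not need these results.

\subsection{A stationary sequence}

For integers $\ell\le N$, let $\xi_k=Z_k-Z_{k-1}$, and let $\mu_\ell$ be the law of $(\xi_1,\dots,\xi_\ell)$ under $\qb_\ell$. By (\ref{super}), under $\qb_N$, the law of any $\ell$ consecutive increments in $[0,N]$ is at most $e^{3B}\mu_\ell$. The law of any $2\ell$ consecutive ones is at most $e^{4B}\mu_\ell\otimes\mu_\ell$. In particular, all the one-dimensional marginals form a tight family.

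Shift the sequence by a uniform element of $\{1,\dots,N\}$, and take a weak limit point as $N\to\infty$. This gives a stationary law ${\bf Q}$ for $(\xi_k)_{k\in\mathbb Z}$. Taking limit points of $\mu_\ell$ as well, we get probability measures $\mu^-$ for the past $(\xi_k)_{k\le0}$ and $\mu^+$ for the future $(\xi_k)_{k\ge1}$ such that
\begin{equation}\label{dom}
{\bf Q}\le C_3\,\mu^-\otimes\mu^+.
\end{equation}
Let $S_n=\xi_1+\dots+\xi_n$. The bound by $e^{3B}\mu_n$ and (\ref{tails}) show that
\begin{equation}\label{sn}
S_n\mbox{ has no atom},\qquad{\bf Q}[|S_n|^p>2\Lambda n]\to0.
\end{equation}

Call a $\sigma$-field {\em two-sided} if each of its events coincides a.s.\ with a past event and with a future event. Such a $\sigma$-field has an atom. Otherwise, it would contain a finite partition $(A_i)$ with ${\bf Q}[A_i]<1/C_3$. Choosing disjoint past versions $A_i^-$ and disjoint future versions $A_i^+$, we would get from (\ref{dom})
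$$1<\sum_i({\bf Q}[A_i]/C_3)^{1/2}\le\sum_i\big(\mu^-[A_i^-]\,\mu^+[A_i^+]\big)^{1/2}\le1.$$
The invariant $\sigma$-field is two-sided, by the ergodic theorem. Conditioning on one of its atoms preserves (\ref{sn}), and (\ref{dom}) with another constant. So we may assume that ${\bf Q}$ is ergodic.

\subsection{End of the proof}

Let $\phi_n$ be the characteristic function of $S_n$, and let $\vartheta$ be the shift. We claim that
\begin{equation}\label{mult}
\sup_{m,n\ge1}|\phi_{m+n}(x)-\phi_m(x)\phi_n(x)|\to0\quad\mbox{as }x\to0.
\end{equation}
Take any $x_k\to0$, $m_k$ and $n_k$, and put $f_k=e^{ix_kS_{n_k}}-\phi_{n_k}(x_k)$. Then $f_k\circ\vartheta-f_k\to0$ in $L^2({\bf Q})$. Every weak limit point of $(f_k)$ is invariant and centred, so $f_k\to0$ weakly. By (\ref{dom}), ${\bf Q}$ has a density with respect to the product of its own past and future marginals. Approximate this density in $L^1$ by finite sums of products of bounded functions. We obtain $\int f_kg_k\,d{\bf Q}\to0$ for any uniformly bounded sequence $(g_k)$ of functions of the past. The choice $g_k=\exp(ix_k(\xi_{1-m_k}+\dots+\xi_0))$ proves (\ref{mult}).

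Since $p>2$, there is an integer $j$ such that $k=2j^2$ satisfies $k^{1/p}<j$. By (\ref{mult}), there is $x_0>0$ such that
$$|\phi_{kn}(x)|^2\le|\phi_n(x)|^{2k}+1/10\qquad(n\ge1,\ 0<x\le x_0).$$
Suppose that $|\phi_n(x)|^2\le1/2$ for such a pair $(n,x)$. The inequality $1-\cos(jz)\le j^2(1-\cos z)$ gives $|\phi_n(x/j)|^2\le1-1/k$. Hence $|\phi_{kn}(x/j)|^2\le e^{-1}+1/10<1/2$. By induction, $|\phi_{k^rn}(xj^{-r})|^2\le1/2$ for all $r$. But $j^{-r}S_{k^rn}\to0$ in probability by (\ref{sn}), a contradiction. Therefore $|\phi_n(x_0)|^2>1/2$ for every $n$.

The operator $Uf=e^{ix_0\xi_1}f\circ\vartheta$ is unitary on $L^2({\bf Q})$, and $\langle U^n1,1\rangle=\phi_n(x_0)$. By Wiener's theorem, the spectral measure of $1$ has an atom $\lambda$. Let $g\ne0$ be the projection of $1$ on the corresponding eigenspace. By the mean ergodic theorem, $g$ is the limit of the Ces\`aro means of $\lambda^{-n}U^n1$, and also of those of $\lambda^nU^{-n}1$. The former are functions of the future and the latter are functions of the past. So $\sigma(g)$ is two-sided, and ${\bf Q}[g=a]>0$ for some $a$. By ergodicity $|g|$ is constant, so $a\neq0$.

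By Poincar\'e recurrence, the event $\{g=g\circ\vartheta^n=a\}$ has positive probability for some $n\ge1$. On this event, $U^ng=\lambda^ng$ reads $e^{ix_0S_n}=\lambda^n$. Then $S_n$ has an atom, which contradicts (\ref{sn}).\fin

\section{Final remarks}

\subsection{The small ball constant}

For $\alpha<2$, a comparison with $S=\sum_{t\le1}|\Delta Z_t|^p$ gives a lower bound on $\k$, which is conjectured to be an equality in Section 2.3 of \cite{Si}. The subadditivity used there is enough to rule this out.

\begin{prop}
For every $\alpha<2$ and $p>1\vee\alpha$,
$$\k>\frac{p-\alpha}{\alpha}\Big(\frac{c_-+c_+}{p}\,\Gamma(1-\alpha/p)\Big)^{p/(p-\alpha)}.$$
\end{prop}

\pf We have $V_1\ge S$. We may suppose that $c_+>0$. Let $Z'$ be $Z$ without its jumps larger than $1$. Choose $M$ such that, with positive probability, $|Z_1'|\le M$ and $\sum_{t\le1}|\Delta Z'_t|^p\le M$. Independently, with positive probability, $Z-Z'$ has exactly two jumps on $[0,1]$, both in $[A,A+1]$. For large $A$, we then have $V_1\ge(2A-M)^p>2(A+1)^p+M\ge S$. Since $G(1)\ge0$, it follows that
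$$\Lambda\ge-\log\esp[e^{-V_1}]>-\log\esp[e^{-S}]=\frac{c_-+c_+}{\alpha}\,\Gamma(1-\alpha/p).$$
It remains to use $\k=(q-1)(\Lambda/q)^{q/(q-1)}$.\fin

\subsection{Stable processes with drift}

The next result answers the question of Section 6.1 in \cite{Si} when $\alpha>1$.

\begin{prop}
If $\alpha>1$, then $Z^\mu_t=Z_t+\mu t$ satisfies (\ref{simon}) with the same constant $\k$, for every $\mu\in\R$.
\end{prop}

\pf Let $L^+(\mu)$ and $L^-(\mu)$ be the upper and lower limits of $-\ee^\gamma\log\pb[\|Z^\mu\|_p\le\ee]$. Choose $M\ge1$ such that both events $\{\|Z\|_p\le M,\ \pm Z_1\ge1/M\}$ have probability at least $c>0$. The process $n^{1/\alpha}Z^\mu_{\cdot/n}$ is distributed as $Z$ plus a drift, whose modulus is smaller than $1/M$ for large $n$.

As in Section 4 of \cite{Si}, require on each unit interval of $[0,n]$ that its $p$-variation be at most $M+1$, and that its increment have the sign opposite to the current position. This has probability at least $c^n$. The path then stays in $[-2M-2,2M+2]$, so its variation $V$ on $[0,n]$ is at most $Cn$. Thus $\pb[\|Z^\mu\|_p\le Cn^{-1/\gamma}]\ge c^n$, and $L^+(\mu)\le C$ uniformly in $\mu$.

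Let $a,b>0$ with $a^\alpha+b^\alpha=1$. For any $\mu'$, the process $Z^\mu$ is distributed as the sum of independent copies of $aZ^{\mu'}$ and $bZ^{\mu''}$, where $a\mu'+b\mu''=\mu$. The triangle inequality gives, for $\delta\in(0,1)$,
$$L^\pm(\mu)\le(1-\delta)^{-\gamma}L^\pm(\mu')+C(b/\delta)^\gamma.$$
Letting $b\to0$ and then $\delta\to0$, we see that $L^\pm$ does not depend on $\mu$.\fin

\subsection{Open questions}

We have not computed $\k$. In the symmetric case, we do not know whether $\Theta$ converges for $p<2$, whether it is bounded for $p=2$, or whether it behaves like a power of $\ee$ for $p>2$. Without symmetry, we expect that $\log\Theta(\ee)$ can really be of order $\ee^{-\gamma/p}$, but we have not proved this.

\end{document}
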